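# The sharp Trudinger–Moser inequality with an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^2$ be any open set and $V$ any real, locally integrable function. We prove that the Trudinger–Moser inequality with exponent $4\pi$ holds under the constraint $\int(|\nabla u|^2-Vu^2)\le1$ if and only if the Robin function of $-\Delta-V$ is bounded above. We determine the supremum up to an absolute factor, and the concentration level exactly. As applications we settle Tintarev's radial class of potentials completely, correcting his theorem, and prove Hardy–Moser–Trudinger inequalities on non-convex domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open and nonempty, and let $V\in L^1_{\rm loc}(\Omega)$ be real. Put

$$Q(u)=Q_V(u)=\int_\Omega(|\nabla u|^2-Vu^2),\qquad S=S(\Omega,V)=\sup_{u\in C_c^\infty(\Omega),\ Q(u)\le1}\int_\Omega\big(e^{4\pi u^2}-1\big).$$

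The problem is to decide when $S<\infty$. Following [T], call $Q$ *weakly coercive* if $Q(u)\ge c(\int_Fu)^2$ for some $c>0$ and some nonempty open $F\Subset\Omega$. Write $B$ for the unit disc and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

### Previous results

* For $V=0$, Moser [M] proved $S<\infty$ on bounded domains. In general, $S(\Omega,0)<\infty$ exactly when the Poincaré inequality holds ([MS] for simply connected domains, [BaM] in general). Ruf [R] treated $V=-1$ on $\mathbb R^2$.
* Adimurthi and Druet [AD] introduced $L^2$ remainders; see [T] for the form $V=\lambda<\lambda_1$. Wang and Ye [WY] treated $V=(1-|x|^2)^{-2}$ on $B$, and Yang and Zhu [YZ] added a constant to it. Lu and Yang [LY] proved the Wang–Ye conjecture, which is the case $V=1/(4d^2)$ on bounded convex domains.
* Nguyen [N] gave a proof for the Hardy potential on the ball, in every dimension, by transplanting a radial Green function. His bound involves the regular part of that function at the centre, and he notes that the method applies to further potentials.
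* Tintarev [T] considered the class $\mathcal V$ of radial $V\ge0$ on $B$, continuous for $0<r<1$, with $(1-r^2)^2V(r)$ nonincreasing. His main theorem states that if $V\in\mathcal V$ and
$$r^2(\log\tfrac1r)^{2+\alpha}V(r)\to0\quad(r\to0)\tag{1.1}$$
for some $\alpha>0$, then $S<\infty$ if and only if $Q$ is weakly coercive. He treats nonradial potentials through their rearrangements, and asks whether weak coercivity suffices for all local Kato potentials. This is the most general statement I know of, and it is quoted in this form in [AGM].
* For a Leray potential, which is not in the Kato class, weak coercivity does not suffice [PS].
* For $V=0$ on bounded domains, the concentration level is $\pi e$ times the square of the maximal harmonic radius (Carleson–Chang [CC], Flucher [F]).

### New results

Let $\Gamma(x)=\frac1{2\pi}\log\frac1{|x|}$. For bounded, compactly supported $f$, put $\Phi_f=\Gamma*f$ and $I(f)=\int f\Phi_f$. For $f\in L^1(\mathbb R^2)$ put

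$$\mathcal E(f)=\sup_{u\in C_c^\infty(\Omega)}\Big(2\int fu-Q(u)\Big)\in[0,\infty].$$

Let $\sigma_{x,r}=\mathbf 1_{B(x,r)}/(\pi r^2)$, so that $I(\sigma_{x,r})=\frac1{2\pi}\log\frac1r+\frac1{8\pi}$. Define the *Robin function* $R$ and the radius $\rho$ by

$$R(x)=\limsup_{r\to0}\big(\mathcal E(\sigma_{x,r})-I(\sigma_{x,r})\big),\qquad R_*=\sup_{\Omega}R,\qquad \rho=e^{2\pi R_*}.$$

If $-\Delta-V$ has a minimal positive Green function $\Gamma(x-y)+H(x,y)$ with $H$ continuous, then $R(x)=H(x,x)$. Finally, let

$$S_T=\sup_{u\in C_c^\infty(\Omega),\ Q(u)\le1}\int_{\{|u|>T\}}e^{4\pi u^2}.$$

**Theorem 1.** *For every $\Omega$ and every real $V\in L^1_{\rm loc}(\Omega)$, we have $\rho\in(0,\infty]$ and the following hold.*

*(a) $\pi e\rho^2\le S\le101\,\pi e\rho^2$. In particular, $S<\infty$ if and only if $R$ is bounded above.*

*(b) There is a function $\omega(T)\to0$ as $T\to\infty$, independent of $\Omega$ and $V$, such that*
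$$\pi e\rho^2\le S_T\le(1+\omega(T))\,\pi e\rho^2\qquad(T\ge1).$$

*(c) If $\rho<\infty$, then $\|u\|_2^2\le\frac e2\rho^2Q(u)$ for all $u\in C_c^\infty(\Omega)$.*

No symmetry, monotonicity, sign or Kato condition is imposed on $V$. The set $\Omega$ may be unbounded and irregular. The next two results make the criterion explicit.

**Theorem 2.** *Let $\Omega$ be connected and $V\ge0$. Then $S<\infty$ if and only if the following three conditions hold:*

*(i) $Q$ is weakly coercive;*

*(ii) $\displaystyle\sup_{x\in K}\int_K|V(y)|\log^2|x-y|\,dy<\infty$ for every compact $K\subset\Omega$;*

*(iii) $S(\Omega\setminus K_0,V)<\infty$ for some compact $K_0\subset\Omega$.*

*For $V$ of arbitrary sign, (ii), (iii) and $Q(u)\ge c\|u\|_2^2$ with $c>0$ together imply $S<\infty$.*

**Corollary 3.**

*(a) Let $V\in\mathcal V\cap L^1_{\rm loc}(B)$. Then $S(B,V)<\infty$ if and only if $Q$ is weakly coercive and*
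$$\int_0^{1/2}V(r)\,r\log^2r\,dr<\infty.\tag{1.2}$$

*(b) Let $\Omega$ be a bounded domain, $V\ge0$, and $\sup_{x\in\Omega}\int_\Omega V(y)(1+\log^2|x-y|)\,dy<\infty$. Then $S<\infty$ if and only if $Q$ is weakly coercive.*

*(c) Let $\Omega$ be a bounded domain. Condition (iii) holds in each of the following cases:*

* *$V\le\mu/d^2$ near $\partial\Omega$, where $0\le\mu<\mu(\Omega):=\inf_u\int|\nabla u|^2\big/\int u^2d^{-2}$;*
* *$\partial\Omega$ is $C^2$ and $V\le\frac1{4d^2}+Cd^{\beta-2}$ near $\partial\Omega$, for some $C,\beta>0$.*

*In particular, on every bounded $C^2$ domain, convex or not,*
$$S\Big(\Omega,\frac1{4d^2}+\lambda\Big)<\infty\iff\lambda<\lambda^*:=\inf_{\|u\|_2=1}Q_{1/(4d^2)}(u).$$

The constant $\lambda^*$ is finite by [BrM].

Part (a) also corrects [T]. The theorem stated there is true for $\alpha>1$ and **false for $0<\alpha\le1$**. Section 6 gives a short direct counterexample, which also answers the Kato class question in the negative.

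**Method and credit.** The main new step is to multiply a Green potential by a logarithmic spike placed at its maximum point (Lemmas 2.2 and 3.1). This turns a bound on the diagonal of the regular part of the Green function into a global bound. We then use a Hilbert space version of Adams's level set argument [A]. The constant $\pi e$ comes from the sharp logarithmic Hardy–Littlewood–Sobolev inequality. The related Onofri inequality was used in [IM] to obtain the Carleson–Chang level.

## 2. Preliminaries and the basic test function

If $Q(u)<0$ for some $u$, then considering $ku$ with $k\to\infty$ gives $\rho=S=S_T=\infty$. So we assume $Q\ge0$ from now on. All functions are extended by zero.

Let $\mathcal T$ be the set of bounded $H^1$ functions with compact support in $\Omega$. By mollification, $Q\ge0$ on $\mathcal T$, and $\mathcal T$ may replace $C_c^\infty(\Omega)$ in the definition of $\mathcal E$. Optimizing over multiples of $u$ gives

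$$\mathcal E(f)=\sup\Big\{\Big(\int fu\Big)^2:\ Q(u)\le1\Big\},\tag{2.1}$$

with either class of test functions. Thus $\sqrt{\mathcal E}$ is subadditive. Since $Q(|u|)=Q(u)$, the inequality $|f|\le g$ implies $\mathcal E(f)\le\mathcal E(g)$. The quantities $\mathcal E$, $R$ and $S$ are nondecreasing in both $\Omega$ and $V$.

### Truncated problems

Choose nonempty open sets $\Omega_n\Subset\Omega$ increasing to $\Omega$, and put

$$V_n=\min(V,n)-\tfrac1n,\qquad Q_n=Q_{V_n},\qquad H_n=\Big\{u\in H^1_0(\Omega_n):\int|V_n|u^2<\infty\Big\}.$$

On $\mathcal T$ we have $Q_n(u)\ge Q(u)+\|u\|_2^2/n$. By truncating $u$, we get $Q_n(u)\ge\|u\|_2^2/n$ on $H_n$. Also

$$Q_n(u)+2n\|u\|_2^2\ge\int(|\nabla u|^2+|V_n|u^2).$$

Hence $H_n$ is a Hilbert space with inner product $Q_n(\cdot,\cdot)$.

For bounded, compactly supported $f$, define $G_nf\in H_n$ by $Q_n(G_nf,\varphi)=\int f\varphi$ for all $\varphi\in H_n$. Put

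$$\mathcal E_n(f)=\int fG_nf=\max_{u\in H_n}\Big(2\int fu-Q_n(u)\Big).$$

**Lemma 2.1.** *Let $f\ge0$ be bounded with compact support, and let $U=G_nf$. Then $U\ge0$ and $U\in\mathcal T$. The function $U$ has an upper semicontinuous representative on $\mathbb R^2$, vanishing outside $\overline{\Omega_n}$, such that $U+C|y|^2$ is subharmonic for some $C$. For every locally Lipschitz $w$ on $\mathbb R^2$,*

$$Q(Uw)\le Q_n(Uw)=\int U^2|\nabla w|^2+\int fUw^2.\tag{2.2}$$

*Moreover, $\mathcal E_n(f)\le\mathcal E(f)$ and $\mathcal E_n(f)\to\mathcal E(f)$.*

*Proof.* Testing with the negative part of $U$ gives $U\ge0$. Next test with $\varphi\min(U/\eta,1)$, where $0\le\varphi\in C_c^\infty(\mathbb R^2)$, and let $\eta\downarrow0$. This gives $-\Delta U\le nU+f$ in distributions on $\mathbb R^2$.

Thus $U-\Gamma*(nU+f)$ has a subharmonic representative. The function $\Gamma*(nU+f)$ is continuous, because $nU+f\in L^2$ has compact support. So $U$, defined pointwise as the limit of its disc averages, is upper semicontinuous with compact support. It is therefore bounded, and $-\Delta U$ is bounded above.

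Formula (2.2) follows from $Q_n(Uw)=Q_n(U,Uw^2)+\int U^2|\nabla w|^2$. Using $U$ as a test function gives $\mathcal E_n(f)\le\mathcal E(f)$. Finally, each $u\in C_c^\infty(\Omega)$ lies in $H_n$ for large $n$, and $Q_n(u)\to Q(u)$. ∎

We always use this representative of $U$. Note that $w$ in (2.2) need not satisfy any boundary condition.

A *profile* is a bounded radial probability density $b$ supported in $\overline B$. For fixed $x$, write $b_\varepsilon(y)=\varepsilon^{-2}b((y-x)/\varepsilon)$ and

$$R^b(x)=\liminf_{\varepsilon\to0}\big(\mathcal E(b_\varepsilon)-I(b_\varepsilon)\big).$$

For $b=\sigma_{0,1}$ we have $R^b(x)\le R(x)\le R_*$.

**Lemma 2.2.** *Let $U=G_nf$ be as above. Suppose that $m=U(x)>0$ and $U(y)\le m+|y-x|$ for all $y$. Let $v=\Gamma(\cdot-x)+h$, where $h$ is locally Lipschitz on $\mathbb R^2$ and $\nabla v\in L^2(\mathbb R^2\setminus B(x,1))$. Put*

$$D(v)=\lim_{\varepsilon\to0}\Big(\int_{|y-x|>\varepsilon}|\nabla v|^2-\frac1{2\pi}\log\frac1\varepsilon\Big).$$

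*Then $x\in\Omega$ and, for every profile $b$,*

$$R^b(x)\ge2h(x)-D(v)-\int\Big(\frac{U^2}{m^2}-1\Big)_+|\nabla v|^2-\frac1{m^2}\int fUv^2.\tag{2.3}$$

*Proof.* Since $m>0$, we have $x\in\overline{\Omega_n}\subset\Omega$. Let $v_\varepsilon=\Phi_{b_\varepsilon}+h$. By Newton's theorem, $v_\varepsilon=v$ outside $B(x,\varepsilon)$. Inside this disc, $v_\varepsilon=O(\log\frac1\varepsilon)$ and $\nabla v_\varepsilon=O(1/\varepsilon)$. The test function $Uv_\varepsilon/m$ and (2.2) give

$$\mathcal E(b_\varepsilon)\ge\frac2m\int b_\varepsilon Uv_\varepsilon-\int\frac{U^2}{m^2}|\nabla v_\varepsilon|^2-\frac1{m^2}\int fUv_\varepsilon^2.\tag{2.4}$$

The submean inequality gives $\int b_\varepsilon U\ge m-O(\varepsilon^2)$, while $U\le m+\varepsilon$ on $B(x,\varepsilon)$. Hence $\int b_\varepsilon|U-m|=O(\varepsilon)$. The first term on the right of (2.4) is therefore $2I(b_\varepsilon)+2h(x)+o(1)$.

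Green's formula gives $\int_{B(x,\varepsilon)}|\nabla\Phi_{b_\varepsilon}|^2=I(b_\varepsilon)-\frac1{2\pi}\log\frac1\varepsilon$. Consequently

$$\int|\nabla v_\varepsilon|^2=I(b_\varepsilon)+D(v)+o(1).\tag{2.5}$$

Since $(U^2/m^2-1)_+=O(\varepsilon)$ on $B(x,\varepsilon)$, we also have

$$\int\Big(\frac{U^2}{m^2}-1\Big)|\nabla v_\varepsilon|^2\le\int\Big(\frac{U^2}{m^2}-1\Big)_+|\nabla v|^2+O(\varepsilon).$$

Finally, $v_\varepsilon\to v$ in $L^2_{\rm loc}$. Inserting these facts into (2.4) proves (2.3). ∎

## 3. The upper bound

For a given centre $x$, put $g_r(y)=\frac1{2\pi}\log_+\frac r{|y-x|}$. Then

$$\int g_r=\frac{r^2}4,\qquad\int g_r^2=\frac{r^2}{8\pi}.\tag{3.1}$$

**Lemma 3.1.** *Assume $R_*<\infty$. Let $f\ge0$ be bounded with compact support, and let $U=G_nf$ attain its maximum $M$ at $x$.*

*(a) $M\le\frac e2\rho^2\|f\|_\infty$.*

*(b) Suppose that $\int f=1$, $f\le1/(\pi r^2)$ and $4\pi M\ge4$. Let $L\ge1$ and $\theta=\int_{\mathbb R^2\setminus B(x,Lr)}f$. Then*

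$$4\pi M+2\theta^2\log L\le\log\frac{\rho^2}{r^2}+3+\frac{2\log^2L}{\pi M}.\tag{3.2}$$

*Proof.* We may assume $M>0$. Since $U\le M$, Lemma 2.2 gives

$$R_*\ge2h(x)-D(v)-\frac1M\int fv^2.\tag{3.3}$$

(a) Take $v=g_r$. Then $h(x)=D(v)=\frac1{2\pi}\log r$, so

$$4\pi R_*\ge\log r^2-\frac{r^2\|f\|_\infty}{2M}.$$

Now choose $r^2=2M/\|f\|_\infty$.

(b) Take $v=M+g$, where $g=(1-\theta)g_r+\theta g_{Lr}$. Then

$$h(x)=M+\frac{\log r+\theta\log L}{2\pi},\qquad D(v)=\frac{\log r+\theta^2\log L}{2\pi}.$$

We have $0\le g\le g_r+\frac{\theta\log L}{2\pi}\mathbf 1_{B(x,Lr)}$. By (3.1),

$$\int fg\le\frac1{4\pi}+\frac{\theta(1-\theta)\log L}{2\pi},\qquad\int fg^2\le\frac{1+2\log^2L}{4\pi^2}.$$

Substitution in (3.3) gives

$$R_*\ge M+\frac{\log r+\theta^2\log L-1}{2\pi}-\frac{1+2\log^2L}{4\pi^2M}.$$

Multiply by $4\pi$ and use $\pi M\ge1$. ∎

Part (a) with $f=\mathbf 1_{\Omega_n}$ shows that $\rho>0$.

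**Proof of Theorem 1(c).** The operator $G_n$ is symmetric and preserves positivity. By Lemma 3.1(a), its norm on $L^\infty(\Omega_n)$ is at most $\frac e2\rho^2$. By duality and interpolation, the same bound holds on $L^2(\Omega_n)$. For $u\in C_c^\infty(\Omega_n)$, Cauchy–Schwarz gives

$$\|u\|_2^4=Q_n(G_nu,u)^2\le\mathcal E_n(u)Q_n(u)\le\tfrac e2\rho^2\|u\|_2^2\,Q_n(u).$$

Let $n\to\infty$. ∎

**Proof of the upper bound in Theorem 1(a).** Assume $\rho<\infty$. Replacing $u$ by $s|u|$ and letting $s\uparrow1$, we may assume that $0\le u\in\mathcal T$, $u\not\equiv0$ and $Q(u)<1$. Fix $n$ such that $u\in H_n$ and $Q_n(u)\le1$.

Let $u^*$ be the decreasing rearrangement of $u$ on $(0,\infty)$. Put

$$A=\pi e^3\rho^2,\qquad a(t)=4\pi\,u^*(Ae^{-t})^2,\qquad J=\{t\in\mathbb R:a(t)>4\}.$$

For $t\in J$, choose a bounded set $F_t$ of measure $Ae^{-t}$ on which $u\ge u^*(Ae^{-t})$. Put

$$f_t=\mathbf 1_{F_t}/|F_t|,\qquad M_t=\max G_nf_t,\qquad\gamma_t=\sqrt{4\pi}\,G_nf_t.$$

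Then $Q_n(\gamma_t,u)\ge\sqrt{a(t)}$, so $4<a(t)\le Q_n(\gamma_t)\le4\pi M_t$. Inequality (3.2), with $L=1$ and $\pi r^2=Ae^{-t}$, gives $4\pi M_t\le t$. Hence

$$a(t)\le t,\qquad Q_n(\gamma_s,\gamma_t)=4\pi\int f_tG_nf_s\le\min(s,t)\qquad(s,t\in J).\tag{3.4}$$

For $\lambda>0$ let $Z_\lambda=\{t\in J:a(t)\ge t-\lambda\}$. We claim that

$$s,t\in Z_\lambda,\quad2\lambda\le s\le t\quad\Longrightarrow\quad t-s\le8\lambda.\tag{3.5}$$

In $H_n$, the component of $\gamma_t$ in the direction of $u$ is at least $\sqrt{t-\lambda}$. Since $Q_n(\gamma_t)\le t$, its orthogonal component has norm at most $\sqrt\lambda$. The same holds with $s$ in place of $t$. Thus (3.4) gives

$$\sqrt{(s-\lambda)(t-\lambda)}-\lambda\le s.$$

Since $s-\lambda\ge\lambda$, it follows that

$$t-\lambda\le\frac{(s+\lambda)^2}{s-\lambda}=(s-\lambda)+4\lambda+\frac{4\lambda^2}{s-\lambda}\le(s-\lambda)+8\lambda.$$

This proves (3.5). As $J\subset(0,\infty)$, we obtain $|Z_\lambda|\le10\lambda$. Therefore

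$$\int_{\{4\pi u^2>4\}}e^{4\pi u^2}=A\int_Je^{a(t)-t}\,dt=A\int_0^\infty e^{-\lambda}|Z_\lambda|\,d\lambda\le10A.\tag{3.6}$$

Where $4\pi u^2\le4$, convexity gives $e^{4\pi u^2}-1\le(e^4-1)\pi u^2$. Using part (c), which extends to $\mathcal T$ by mollification, we conclude that

$$\int(e^{4\pi u^2}-1)\le\Big(10e^2+\frac{e^4-1}2\Big)\pi e\rho^2<101\,\pi e\rho^2.\qquad∎$$

## 4. The exact concentration level

For a bounded, compactly supported probability density $f$, put

$$\Lambda(f)=4\pi I(f)-\int f\log f.$$

This quantity is invariant under translations and dilations. The sharp logarithmic Hardy–Littlewood–Sobolev inequality of Carlen–Loss [CL] and Beckner [Be] states that

$$\Lambda(f)\le\log(\pi e).\tag{4.1}$$

The density $\pi^{-1}(1+|y|^2)^{-2}$ has $4\pi I=-1$ and $\int f\log f=-2-\log\pi$. Truncating, normalizing and rescaling it shows that the supremum of $\Lambda(b)$ over profiles $b$ equals $\log(\pi e)$.

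**Lemma 4.1.** *For each $L\ge1$ there is a constant $C_L$ with the following property. Assume $\rho<\infty$. Let $f\le1/(\pi r^2)$ be a probability density vanishing outside a disc of radius $Lr$, and suppose that $E:=\mathcal E_n(f)\ge C_L$. Then*

$$E\le R_*+I(f)+C_LE^{-1/2}.\tag{4.2}$$

*If in addition $E-I(f)\ge R_*-1$, there is $x\in\Omega$ such that, for every profile $b$,*

$$R^b(x)\ge E-I(f)-C_LE^{-1/2}.\tag{4.3}$$

*Proof.* Inequality (4.2) is trivial if $E-I(f)<R_*-1$. Otherwise it follows from (4.3) with $b=\sigma_{0,1}$. So we assume $E-I(f)\ge R_*-1$ and prove (4.3).

Our estimates for $U=G_nf$ use only that $\Omega_n\Subset\Omega$, that $V_n\in L^1(\Omega_n)$ is bounded above, and that $V-V_n$ has a positive lower bound. These properties survive dilations. A dilation leaves $E$ unchanged and shifts $R_*$, $R^b$ and $-I(f)$ by the same constant. We may therefore assume that $r=1$ and that $f$ vanishes outside $B(0,L)$.

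Below, $C$ depends only on $L$, and $E$ is large in terms of $L$. Write $\Phi=\Phi_f$, $I=I(f)$ and $M=\max U$. Since $f\le1/\pi$ and $\int f=1$, we have $|\nabla\Phi|\le1$ on $\mathbb R^2$, $|\Phi|\le C$ on $B(0,L)$, and $|I|\le C$. By the case $L=1$ of (3.2) and the assumption,

$$E\le M\le R_*+\frac3{4\pi}\le E+C.$$

*Choice of $x$.* Since $\int f(U-\Phi)=E-I$, there is $x_1\in B(0,L)$ with $U(x_1)-\Phi(x_1)\ge E-I$. As in Ekeland's variational principle, let $x$ maximize the upper semicontinuous function $U(y)-|y-x_1|$. Put $m=U(x)$. Then

$$m\ge U(x_1)+|x-x_1|,\qquad U(y)\le m+|y-x|\quad\text{for all }y.$$

Since $\Phi$ is 1-Lipschitz, $U(x_1)\ge E-C$ and $M\le E+C$, it follows that

$$m-\Phi(x)\ge E-I,\qquad|x|\le C,\qquad|m-E|\le C,\qquad U(y)\le m+C\min(1,|y-x|).\tag{4.4}$$

*Choice of $v$.* Let $v_0=\Gamma(\cdot-x)-\Phi$. This is the potential of a measure of total mass zero supported in $B(0,C)$, and

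$$|\nabla v_0(y)|\le\frac C{|y-x|(1+|y-x|)},\qquad\int fv_0^2\le C,\qquad\int fv_0=\Phi(x)-I.$$

Since $b_\varepsilon-f$ has integral zero, $\int|\nabla(\Phi_{b_\varepsilon}-\Phi)|^2=I(b_\varepsilon)-2\int b_\varepsilon\Phi+I$. Comparison with (2.5) gives $D(v_0)=I-2\Phi(x)$.

Put

$$\bar v=\frac1E\int fUv_0,\qquad c=\frac{m^2}E-\bar v,\qquad v=v_0+c.$$

For this $v$ we have $2h(x)-D(v)=2c-I$. By (4.4) and the gradient bound,

$$\int\Big(\frac{U^2}{m^2}-1\Big)_+|\nabla v|^2\le\frac CE.$$

Since $\int fU=E$,

$$\frac1{m^2}\int fUv^2\le\frac E{m^2}(c+\bar v)^2+\frac1{m^2}\int fUv_0^2\le\frac{m^2}E+\frac CE.$$

Lemma 2.2 now gives $R^b(x)\ge m^2/E-2\bar v-I-C/E$.

We have $\int f(U-E)^2=\int fU^2-E^2\le E(M-E)\le CE$. By Cauchy–Schwarz, $|\bar v-(\Phi(x)-I)|\le CE^{-1/2}$. Using $m^2/E\ge2m-E$ and (4.4), we obtain

$$R^b(x)\ge2(m-\Phi(x))-E+I-CE^{-1/2}\ge E-I-CE^{-1/2}.\qquad∎$$

**Proof of the lower bounds in Theorem 1.** Let $b$ be a profile, let $x\in\Omega$, and let $N$ be a real number with $N<\limsup_{\varepsilon\to0}(\mathcal E(b_\varepsilon)-I(b_\varepsilon))$. By (2.1), for arbitrarily small $\varepsilon$ there is $u\in C_c^\infty(\Omega)$ with $Q(u)\le1$ and $(\int b_\varepsilon u)^2\ge I(b_\varepsilon)+N$. Jensen's inequality gives

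$$\log\int_{B(x,\varepsilon)}e^{4\pi u^2}\ge4\pi\int b_\varepsilon u^2-\int b_\varepsilon\log b_\varepsilon\ge4\pi N+\Lambda(b).$$

The part of the disc where $|u|\le T$ contributes at most $\pi\varepsilon^2e^{4\pi T^2}$ to the integral. Hence

$$S_T\ge e^{4\pi N+\Lambda(b)}.\tag{4.5}$$

If $\rho=\infty$, taking $b=\sigma_{0,1}$ gives $S_T=\infty$.

If $\rho<\infty$, let $0<\eta<1$. There are $x_0\in\Omega$ and arbitrarily small $r$ such that

$$\mathcal E_n(\sigma_{x_0,r})-I(\sigma_{x_0,r})>R_*-\eta$$

for some $n$. Since $I(\sigma_{x_0,r})\to\infty$ as $r\to0$, Lemma 4.1 gives a point $x$ with $R^b(x)>R_*-2\eta$ for all profiles $b$. Apply (4.5), optimize over $b$, and let $\eta\to0$. This gives $S_T\ge\pi e\rho^2$.

In both cases $S\ge(1-e^{-4\pi T^2})S_T$ for every $T$, so $S\ge\pi e\rho^2$. ∎

**Proof of the upper bound in Theorem 1(b).** Assume $\rho<\infty$, and keep $u,n,A,a,J,Z_\lambda$ from Section 3. By (3.6), $S_T\le10A$ for $T\ge1$, so only large $T$ matter.

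Fix $\lambda\ge1$. Then fix $L$ so large that

$$\theta_0:=\Big(\frac{9\lambda+4}{2\log L}\Big)^{1/2}\le\frac12.$$

Below, $T$ is large in terms of $\lambda$ and $L$. The symbol $o(1)$ denotes a quantity tending to zero as $T\to\infty$ at a rate depending only on $\lambda$ and $L$.

Let $Z=\{t\in Z_\lambda:a(t)>4\pi T^2\}$. If $Z$ is empty, put $P=0$. Otherwise let $t_0=\inf Z$, so that $t_0\ge4\pi T^2\ge2\lambda$. By (3.5), $Z\subset[t_0,t_0+8\lambda]$, and hence $t_0-\lambda\le a\le t_0+8\lambda$ on $Z$. Put

$$F=\{y:\ t_0-\lambda\le4\pi u(y)^2\le t_0+8\lambda\},\qquad P=\int_Fe^{4\pi u^2}.$$

Estimating the integral over $J\setminus Z_\lambda$ as in (3.6) gives

$$\int_{\{u>T\}}e^{4\pi u^2}\le P+10A(\lambda+1)e^{-\lambda}.\tag{4.6}$$

We claim that

$$P\le(1+o(1))\frac{\pi e\rho^2}{1-\theta_0}.\tag{4.7}$$

We may assume $P\ge\pi\rho^2$. Then $f=e^{4\pi u^2}\mathbf 1_F/P$ is a probability density with $f\le1/(\pi r^2)$, where $r^2=\rho^2e^{-t_0-8\lambda}$. Let $G_nf$ attain its maximum $M$ at $x$. We have

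$$4\pi M\ge4\pi\mathcal E_n(f)\ge4\pi\Big(\int fu\Big)^2\ge t_0-\lambda.$$

By (3.2), the mass $\theta$ of $f$ outside $B(x,Lr)$ satisfies $2\theta^2\log L\le9\lambda+3+o(1)$. Thus $\theta\le\theta_0$.

Let $\tilde f=f\mathbf 1_{B(x,Lr)}/(1-\theta)$. Then $\mathcal E_n(\tilde f)\ge(\int\tilde fu)^2\ge T^2/2$, so Lemma 4.1 applies to $\tilde f$ with parameters $r/2$ and $2L$. By (4.2) and (4.1),

$$\begin{aligned}4\pi\Big(\int\tilde fu\Big)^2&\le\log(\pi e\rho^2)+\int\tilde f\log\tilde f+o(1)\\&=\log(\pi e\rho^2)+4\pi\int\tilde fu^2-\log\big((1-\theta)P\big)+o(1).\end{aligned}$$

The oscillation of $u$ on $F$ is $O(\lambda/\sqrt{t_0})$. Hence $\int\tilde fu^2-(\int\tilde fu)^2=o(1)$, and (4.7) follows.

Combining (4.6) and (4.7),

$$\limsup_{T\to\infty}\ \sup_{(\Omega,V):\,\rho<\infty}\frac{S_T}{\pi e\rho^2}\le\frac1{1-\theta_0}+10e^2(\lambda+1)e^{-\lambda}.$$

Let $L\to\infty$ and then $\lambda\to\infty$. This completes the proof of Theorem 1. ∎

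## 5. Explicit criteria

Let $B(x,\delta)\Subset\Omega$ and $0<\varepsilon<\delta$. Put $\zeta_\varepsilon=\Phi_{\sigma_{x,\varepsilon}}-\Phi_{\sigma_{x,\delta}}$. This function is nonnegative, Lipschitz and supported in $\overline{B(x,\delta)}$. As $\varepsilon\downarrow0$, it increases to a function $\zeta$ satisfying $g_\delta-\frac1{4\pi}\le\zeta\le g_\delta$.

Substitute $u=\zeta_\varepsilon+z$ in the definition of $\mathcal E(\sigma_{x,\varepsilon})$, and use $-\Delta\zeta_\varepsilon=\sigma_{x,\varepsilon}-\sigma_{x,\delta}$. This gives the identity

$$\mathcal E(\sigma_{x,\varepsilon})-I(\sigma_{x,\varepsilon})=\mathcal E(\sigma_{x,\delta}+V\zeta_\varepsilon)-I(\sigma_{x,\delta})+\int V\zeta_\varepsilon^2.\tag{5.1}$$

Call a disc $B'$ *small* if $\int|V|\varphi^2\le\frac12\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(B')$. The Schur test for $|V|^{1/2}(-\Delta_{B'})^{-1}|V|^{1/2}$ shows that $B'$ is small if

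$$\frac1{2\pi}\int_{B'}|V(z)|\log\frac{\operatorname{diam}B'}{|y-z|}\,dz\le\frac12\quad\text{for all }y\in B'\text{ with }V(y)\ne0.\tag{5.2}$$

**Lemma 5.1.** *Let $B(x,2\delta)\Subset\Omega$ be small, and suppose that $N=1+\mathcal E(\sigma_{x,2\delta})<\infty$. Then, with an absolute constant $C$,*

$$\int_{B(x,\delta)}\big(|\nabla u|^2+|V|u^2+\delta^{-2}u^2\big)\le CN\,Q(u)\qquad(u\in\mathcal T),\tag{5.3}$$

$$R(x)\le\frac1{2\pi}\log\delta+CN\Big(1+\int|V|g_\delta^2\Big).\tag{5.4}$$

*Proof.* For (5.3), rescale to $\delta=1$. Take $\eta\in C_c^\infty(B(x,2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(x,1)$. Put $\chi=\eta^4/2$ and $\tilde\chi=\sqrt{1-\chi^2}$. The IMS localization identity reads

$$Q(\chi u)+Q(\tilde\chi u)=Q(u)+\int(|\nabla\chi|^2+|\nabla\tilde\chi|^2)u^2.$$

Smallness and $Q\ge0$ give $\frac12\|\nabla(\chi u)\|_2^2\le Q(u)+C\int\eta^6u^2$. By the Cauchy–Schwarz and Sobolev inequalities,

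$$\int\eta^6u^2\le C\|\chi u\|_3^{3/2}\|u\|_{L^1(B(x,2))}^{1/2}\le C\|\nabla(\chi u)\|_2^{3/2}\|u\|_{L^1(B(x,2))}^{1/2}.$$

Young's inequality and (2.1), applied to $|u|$, yield $\|\nabla(\chi u)\|_2^2\le CNQ(u)$. Smallness and the Poincaré inequality now give (5.3).

By (5.3) and Cauchy–Schwarz, $\mathcal E(V\zeta_\varepsilon)\le CN\int|V|g_\delta^2$. Also $\mathcal E(\sigma_{x,\delta})\le16N$. Inserting these bounds in (5.1) gives (5.4). ∎

### Proof of Theorem 2

*Necessity.* Suppose $S<\infty$. Theorem 1(c) gives (i), and (iii) is trivial. Since $V\ge0$, identity (5.1) and monotone convergence give

$$\int V\zeta^2\le R_*+I(\sigma_{x,\delta}).$$

For a compact set $K$, use one $\delta$ for all $x\in K$. Since $\big|\log|x-y|\big|\le2\pi\zeta(y)+C$ for $x,y\in K$, we obtain (ii).

*Sufficiency, step 1: $\mathcal E(\mathbf 1_K)<\infty$ for every compact $K\subset\Omega$.* This is clear if $Q(u)\ge c\|u\|_2^2$. Suppose instead that $V\ge0$ and (i) holds.

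Let $O$ be the set of points of $\Omega$ having a neighbourhood $F$ with $\mathcal E(\mathbf 1_F)<\infty$. It is open, and nonempty by (i). If $x\in O$ and $B(x,\delta)\Subset\Omega$, then (5.1) and the monotonicity of $\mathcal E$ give $\mathcal E(\sigma_{x,\delta})<\infty$. Thus $B(x,\delta)\subset O$. Hence $O$ is also closed in $\Omega$, so $O=\Omega$. A finite covering of $K$ proves the claim.

*Step 2: interior bounds.* Let $K\subset\Omega$ be compact. If $|y-z|\le4\delta<1$, then

$$\log\frac{4\delta}{|y-z|}\le\frac{\log^2|y-z|}{\log(1/(4\delta))}.$$

By (ii) and (5.2), there is therefore $\delta>0$ such that all discs $B(x,2\delta)$ with $x\in K$ are small and lie in one compact subset of $\Omega$. Lemma 5.1, step 1 and (ii) give

$$\sup_KR<\infty,\qquad\int_K(|\nabla u|^2+u^2)\le C_KQ(u)\quad(u\in\mathcal T).\tag{5.5}$$

So far (iii) has not been used.

*Step 3: bounds outside a compact set.* Let $\Omega'=\Omega\setminus K_0$, and mark the objects associated with $(\Omega',V)$ by a prime. By (iii) and Theorem 1, $\rho'<\infty$. Choose a smooth $\chi$ vanishing near $K_0$ with $1-\chi\in C_c^\infty(\Omega)$, and let $K=\operatorname{supp}(1-\chi)$.

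Let $x\in\Omega\setminus K$, and take $\varepsilon$ so small that $B(x,\varepsilon)\subset\Omega\setminus K$. Put $f=\sigma_{x,\varepsilon}$ and $U=G_n'f$. For $F\subset K$ of positive measure, the symmetry of $G_n'$ and (3.2) with $L=1$ give

$$\frac1{|F|}\int_FU=\int f\,G_n'\frac{\mathbf 1_F}{|F|}\le\frac1{4\pi}\max\Big(4,\ 3+\log\frac{\pi\rho'^2}{|F|}\Big).$$

This bounds the decreasing rearrangement of $U\mathbf 1_K$ by a fixed square integrable function on $(0,|K|)$. Thus $\|U\|_{L^2(K)}\le C$, independently of $x$, $\varepsilon$ and $n$.

For $z\in\mathcal T$ define

$$\ell(z)=\int(U\nabla z-z\nabla U)\cdot\nabla\chi=\int U(2\nabla z\cdot\nabla\chi+z\Delta\chi).$$

By (5.5), $|\ell(z)|\le C_1Q(z)^{1/2}\le C_1Q_n(z)^{1/2}$, with $C_1$ independent of $x$, $\varepsilon$ and $n$.

Given $u\in C_c^\infty(\Omega)$, take $n$ so large that $\chi u\in H_n'$, and put $z=u-\chi U$. Then

$$Q_n(\chi U,z)=Q_n(U,\chi z)+\ell(z)=\int fz+\ell(z).$$

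Together with (2.2), this gives

$$2\int fu-Q_n(u)=\int fU-\int U^2|\nabla\chi|^2-2\ell(z)-Q_n(z)\le\mathcal E'(f)+C_1^2.$$

Letting $n\to\infty$ and taking the supremum over $u$, we find $\mathcal E(f)\le\mathcal E'(f)+C_1^2$. Hence $R\le R_*'+C_1^2$ on $\Omega\setminus K$. With (5.5) this gives $R_*<\infty$, and Theorem 1 applies. ∎

### Proof of Corollary 3

**(a)** Necessity follows from Theorem 2, with $x=0$ in (ii).

Conversely, assume weak coercivity and (1.2). On compact subsets of $B$, the potential $V$ is comparable to the radial nonincreasing function $(1-r^2)^2V$. The Hardy–Littlewood rearrangement inequality therefore shows that (1.2) implies (ii). By (5.5), $R(0)<\infty$.

As in [T], let $u^\#$ be the symmetric decreasing rearrangement of $|u|$ with respect to hyperbolic area. The hyperbolic Pólya–Szegő inequality $\|\nabla u^\#\|_2\le\|\nabla u\|_2$ (see [B]), the Hardy–Littlewood inequality and $V\in\mathcal V$ give $Q(u^\#)\le Q(u)$.

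Fix $x\in B$. The disc $B(x,\varepsilon)$ has the same hyperbolic area as $B(0,\varepsilon')$, where $\varepsilon'=\varepsilon(1+O(\varepsilon))/(1-|x|^2)$. The hyperbolic mean of $|u|$ over the first disc is at most that of $u^\#$ over the second. On both discs, hyperbolic and Euclidean means of nonnegative functions agree up to a factor $1+O(\varepsilon)$. By (2.1),

$$\mathcal E(\sigma_{x,\varepsilon})\le(1+O(\varepsilon))\,\mathcal E(\sigma_{0,\varepsilon'}).$$

Since $\mathcal E(\sigma_{0,\varepsilon'})=O(\log\frac1\varepsilon)$, we get

$$R(x)\le R(0)+\frac1{2\pi}\log(1-|x|^2).$$

Thus $R_*=R(0)<\infty$.

**(b)** Condition (ii) holds, so it suffices to prove (iii). Fix a disc $B'\supset\overline\Omega$ and put $W=V\mathbf 1_{\Omega\setminus K_0}$. As $K_0$ exhausts $\Omega$, $\int W\to0$. By Cauchy–Schwarz and the hypothesis, $W$ satisfies (5.2) on $B'$ when $K_0$ is large. Then $Q_W(u)\ge\frac12\|\nabla u\|_2^2$ on $C_c^\infty(B')$.

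Lemma 5.1 for $(B',W)$, with one fixed $\delta$, shows that the Robin function of $(B',W)$ is bounded above on $\Omega$. By monotonicity, the Robin function of $(\Omega\setminus K_0,V)$ is bounded above. Theorem 1 gives (iii).

**(c)** Let $W$ be the stated majorant of $V$, so that $0\le W\le C/d^2$. Let $O_\tau=\{x\in\Omega:d(x)<\tau\}$. We first show that, for small $\tau$ and some $q\ge2$,

$$\Big(\int\frac{|u|^q}{d^2}\Big)^{2/q}\le C\,Q_W(u)\qquad(u\in C_c^\infty(O_\tau)).\tag{5.6}$$

In the first case this holds with $q=2$, because $\mu<\mu(\Omega)$.

In the second case we may assume $\beta<1$. We use a supersolution of the kind in [MMP], namely $\varphi=d^{1/2}-d^{(1+\beta)/2}$. Near $\partial\Omega$ the function $d$ is $C^2$ with bounded Laplacian, so

$$-\Delta\varphi-W\varphi=\frac{\beta^2}4d^{(\beta-3)/2}+O\big(d^{\beta-3/2}\big)\ge\varphi\quad\text{in }O_\tau$$

for small $\tau$. Writing $u=\varphi z$, we get $Q_W(u)\ge c\int d\,(|\nabla z|^2+z^2)$.

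In normal coordinates $(s,t)\in\partial\Omega\times(0,\tau)$, the last integral is comparable to the squared $H^1$ norm of $(s,\xi)\mapsto z(s,|\xi|)$ on the three-dimensional manifold $\partial\Omega\times\mathbb R^2$. The embedding $H^1\subset L^6$ there gives $(\int d\,z^6)^{1/3}\le CQ_W(u)$. This implies (5.6) with $q=6$.

Now apply Lemma 5.1 to $(O_\tau,W)$ at $x\in O_{\tau/2}$, with $\delta=c_0d(x)$. For a sufficiently small fixed $c_0$, the disc $B(x,2\delta)$ is small by the Poincaré inequality, and $\int Wg_\delta^2\le C$. By (5.6) and Hölder's inequality, $\mathcal E(\sigma_{x,2\delta})\le C$.

Hence the Robin function of $(O_\tau,W)$ is at most $\frac1{2\pi}\log d+C$ on $O_{\tau/2}$. Monotonicity and Theorem 1 give $S(O_{\tau/2},V)<\infty$, which is (iii).

Finally, let $V=\frac1{4d^2}+\lambda$ on a bounded $C^2$ domain. Conditions (ii) and (iii) hold. The bound $Q(u)\ge c\|u\|_2^2$ holds for some $c>0$ exactly when $\lambda<\lambda^*$. Theorem 2 and Theorem 1(c) give the equivalence. ∎

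## 6. Condition (1.1) is not sufficient when $\alpha\le1$

For $\alpha>1$, condition (1.1) implies (1.2). The failure for $\alpha\le1$ can be checked independently of the rest of this paper.

Let $V\ge0$ be radial and locally integrable on $B$, and suppose that (1.2) fails. Define the Moser functions $m_k$ and the numbers $\kappa_k$ by

$$m_k=\frac{\min\big(\log_+\frac1{2r},\,k\big)}{\sqrt{2\pi k}},\qquad\kappa_k=\int_{e^{-k}/2}^{1/2}V(r)\,r\log^2(2r)\,dr.$$

Then $\kappa_k\to\infty$ and $Q(m_k)\le1-\kappa_k/k$. Thus $u_k=(1+\kappa_k/k)^{1/2}m_k$ satisfies $Q(u_k)<1$ for large $k$, while

$$\int_{\{r<e^{-k}/2\}}e^{4\pi u_k^2}=\frac\pi4e^{2\kappa_k}\to\infty.$$

Mollifying $u_k$ shows that $S=\infty$. This applies in particular to the potential displayed in the abstract of [T], which equals $\frac14r^{-2}(\log\frac1r)^{-5/2}$ near the origin.

For a counterexample covering all $\alpha\le1$, take

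$$V(r)=\frac c{r^2(\log\frac1r)^3\log\log\frac1r}\quad(r\le e^{-10}),\qquad V(r)=V(e^{-10})\quad(e^{-10}<r<1).$$

This potential is nonincreasing and belongs to $\mathcal V$ and to the Kato class. It satisfies (1.1) for every $\alpha\le1$. For small $c>0$, Leray's inequality

$$\int_B\frac{u^2}{4r^2\log^2r}\le\int_B|\nabla u|^2$$

gives $Q(u)\ge\frac12\|\nabla u\|_2^2$. Nevertheless (1.2) fails, so $S=\infty$.

By Leray's inequality and Rellich's theorem, $u\mapsto\int Vu^2$ is weakly sequentially continuous on $H_0^1(B)$. The example therefore also disproves the conjecture on weakly continuous remainders attributed to Adimurthi in [T].

The gap in the proof in [T] is, in its notation, the inequality $r\le s(r)/s(1)$. The bound $\varphi\le1$ used there gives the reverse inequality.
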